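\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HN}{\mathbb{H}^{N}}
\newcommand{\Sn}{\mathbb{S}^{N-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dV}{\,dV_{\mathbb{H}}}
\newcommand{\nH}{\nabla_{\mathbb{H}}}
\newcommand{\cE}{\mathcal{E}_{\lambda}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Sharp stability of the HUP on the hyperbolic space]{Sharp scale-dependent
Poincar\'e inequalities and the optimal stability of the Heisenberg Uncertainty
Principle on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an explicit weight $W$ on the hyperbolic space for which the Gaussian
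Poincar\'e inequality holds at every scale with the sharp Euclidean constant, and
is attained at every scale. It gives a sharp $L^{2}$-stability estimate for the
Heisenberg uncertainty principle, with all equality cases and a sharp second
remainder, in which the weight cannot be increased anywhere. We also characterize
the bounded radial weights that allow such an estimate with some constant. The
constant weight is not one of them: we compute the exact exponential decay of the
unweighted constants, which answers a question of Do, Ganguly, Lam and Lu in the
negative. Finally, we prove a scale-dependent logarithmic Sobolev inequality with
a dimension-free constant, and determine the large-scale asymptotics of the best
Gaussian logarithmic Sobolev constant.
\end{abstract}
\maketitle

\section{Introduction}

This paper has three aims. The first is to prove the sharp forms of the
scale-dependent Gaussian Poincar\'e inequality and of the $L^{2}$-stability of
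the Heisenberg uncertainty principle on the hyperbolic space $\HN$. The second
is to decide for which weights such inequalities hold, and how fast they
degenerate when there is no weight. The third is to quantify the dependence of
the Gaussian logarithmic Sobolev inequality on the scale.

We assume $N\geq2$ and consider real-valued functions. In the ball model of
$\HN$, let $\rho=\log\frac{1+|x|}{1-|x|}$ be the distance to the origin and
$\theta=x/|x|\in\Sn$. Then
\[
dV_{\mathbb{H}}=\sinh^{N-1}\rho\,d\rho\,d\theta,\qquad
|\nH v|^{2}=|\partial_{\rho}v|^{2}+\frac{|\nabla_{\theta}v|^{2}}{\sinh^{2}\rho}.
\]
For $\lambda>0$ we put $d\mu_{\lambda}=e^{-\rho^{2}/\lambda^{2}}dV_{\mathbb{H}}$ and
\[
X=\{u\in W^{1,2}(\HN):\rho u\in L^{2}(\HN)\},\qquad
X_{\lambda}=\{v\in W^{1,2}_{loc}(\HN):v,|\nH v|\in L^{2}(\mu_{\lambda})\}.
\]
Since $\HN$ is complete and points have zero capacity,
$C_{0}^{\infty}(\HN\setminus\{0\})$ is dense in both spaces.

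We first recall the Euclidean theory. The stability of the Heisenberg
uncertainty principle on $\R^{N}$ was proved by McCurdy and Venkatraman
\cite{MV21}, and with explicit constants by Fathi \cite{F21}. The sharp result
is due to Cazacu, Flynn, Lam and Lu.

\begin{theorema}[\cite{CFLL}]\label{A}
For $u\in W^{1,2}(\R^{N})$ with $|x|u\in L^{2}(\R^{N})$,
\[
\|\nabla u\|_{2}\|xu\|_{2}-\frac{N}{2}\|u\|_{2}^{2}\geq
\inf_{c\in\R,\,\alpha>0}\|u-ce^{-\alpha|x|^{2}}\|_{2}^{2},
\]
and equality is attained by functions that are not of the form
$ce^{-\alpha|x|^{2}}$.
\end{theorema}

Lam, Lu and Russanov \cite{LLR} showed that the squared distance from $u$ to
the functions $(c+\xi\cdot x)e^{-\alpha|x|^{2}}$ can be added to the right-hand
side. For the Euclidean Caffarelli-Kohn-Nirenberg inequalities, see \cite{DLLN}.

On $\HN$, the Heisenberg deficit of $u\in X$ is
\[
\delta(u):=\Big(\int_{\HN}|\nH u|^{2}\dV\Big)^{\frac12}
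\Big(\int_{\HN}\rho^{2}u^{2}\dV\Big)^{\frac12}
-\frac12\int_{\HN}\big(1+(N-1)\rho\coth\rho\big)u^{2}\dV .
\]
It is nonnegative and vanishes exactly on
$E:=\{ce^{-\alpha\rho^{2}}:c\in\R,\ \alpha>0\}$; see \cite{K18,DGLL}. For a
weight $M\geq0$, a set of functions $A$ and $u\in X$, we write
\[
d^{2}(u,A,M):=\inf_{g\in A}\int_{\HN}|u-g|^{2}M\dV,\qquad
\lambda(u):=\Big(\frac{\int_{\HN}\rho^{2}u^{2}\dV}{\int_{\HN}|\nH u|^{2}\dV}\Big)^{\frac14}
\quad(u\neq0).
\]
Do, Ganguly, Lam and Lu \cite{DGLL} studied the inequalities
\begin{align}
\frac{\lambda^{2}}{2}\int_{\HN}|\nH v|^{2}d\mu_{\lambda}
&\geq K\inf_{c\in\R}\int_{\HN}|v-c|^{2}M\,d\mu_{\lambda},
&&v\in X_{\lambda},\label{P}\\
\delta(u)&\geq K\,d^{2}(u,E,M),&&u\in X.\label{S}
\end{align}
To our knowledge, their results are the best available.

\begin{theorema}[{\cite[Theorems 1.4, 1.5, 1.7, 1.8]{DGLL}}]\label{B}
If $M=(1-\tanh^{2}\frac{\rho}{2})^{N}$, there is $K>0$ such that \eqref{P} holds
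for all $\lambda>0$ and \eqref{S} holds. If $M=1$ and $\beta>0$, there is
$K>0$, depending on $\beta$, such that \eqref{P} holds for $\lambda\leq\beta$
and \eqref{S} holds when $\lambda(u)\leq\beta$.
\end{theorema}

For large scales, they also obtained inequalities in which the Gaussian measure
and the deficit are modified. Their Question 1 asks for a suitable distance to
$E$ that is controlled by $\delta$. Their Question 2 asks whether \eqref{P}
holds with $M=1$ and $K$ independent of $\lambda$. Both lead to the following
problem.

\medskip
\noindent\textbf{Question:} \textit{For which weights $M$ do \eqref{P} and
\eqref{S} hold uniformly over all scales, and what is the sharp counterpart of
Theorem \ref{A} on $\HN$?}
\medskip

Our first goal is the sharp counterpart. The idea is to replace the Euclidean
coordinate functions by harmonic ones. Let $h$ be the solution, regular at $0$,
of
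\begin{equation}\label{ode}
h''+(N-1)\coth\rho\;h'-\frac{N-1}{\sinh^{2}\rho}\,h=0,\qquad h(0)=0,\quad h'(0)=1,
\end{equation}
and define
\[
H(x):=h(\rho)\,\theta\in\R^{N},\qquad W(\rho):=\frac{\rho\,h'(\rho)}{h(\rho)}.
\]
The components of $H$ are bounded harmonic functions. They are familiar from
the Steklov problem: $W(R)/R$ is the first nonzero Steklov eigenvalue of a
geodesic ball of radius $R$ \cite{Esc,CR}. For $N=2,3,4$, the weight $W$ equals,
respectively,
\[
\frac{\rho}{\sinh\rho},\qquad
\frac{2\rho(\rho\cosh\rho-\sinh\rho)}{\sinh\rho\,(\sinh\rho\cosh\rho-\rho)},\qquad
\frac{3\rho}{\sinh\rho\,(\cosh\rho+2)}.
\]
In general, $W$ decreases from $W(0)=1$, and as $\rho\to\infty$,
\begin{equation}\label{Wasym}
W\sim\frac{2\rho^{2}}{\sinh^{2}\rho}\quad(N=3),\qquad
W\sim\frac{N-1}{N-3}\,\frac{\rho}{\sinh^{2}\rho}\quad(N\geq4).
\end{equation}
Here and below, $\sim$ means that the ratio tends to $1$.

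\begin{theorem}[Sharp scale-dependent Poincar\'e inequality]\label{T1}
For all $\lambda>0$ and $v\in X_{\lambda}$,
\begin{equation}\label{mainP}
\frac{\lambda^{2}}{2}\int_{\HN}|\nH v|^{2}d\mu_{\lambda}\geq
\inf_{c\in\R}\int_{\HN}|v-c|^{2}Wd\mu_{\lambda}
+\inf_{c\in\R,\,\xi\in\R^{N}}\int_{\HN}|v-c-\xi\cdot H|^{2}Wd\mu_{\lambda}.
\end{equation}
In particular, \eqref{P} holds with $M=W$ and $K=1$. For each $\lambda>0$,
equality holds there if and only if $v=c+\xi\cdot H$ for some $c\in\R$ and
$\xi\in\R^{N}$.
\end{theorem}

Let $F:=\{(c+\xi\cdot H)e^{-\alpha\rho^{2}}:c\in\R,\ \xi\in\R^{N},\ \alpha>0\}$.
The following is our main result.

\begin{theorem}[Sharp stability]\label{T2}
For all $u\in X$,
\begin{equation}\label{mainS}
\delta(u)\geq d^{2}(u,E,W)+d^{2}(u,F,W).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $\delta(u)=d^{2}(u,E,W)$ if and only if $u\in F$.
\item[(ii)] If $M\geq W$ is measurable and $\delta(u)\geq d^{2}(u,E,M)$ for all
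$u\in X$, then $M=W$ almost everywhere.
\item[(iii)] The coefficient $1$ of $d^{2}(u,F,W)$ in \eqref{mainS} is sharp.
\end{enumerate}
\end{theorem}

The weight $W$ dominates the weight of Theorem \ref{B} pointwise (Remark
\ref{compare}). The latter decays like $e^{-N\rho}$, so the gain is exponential
in every dimension.

Our second goal is to describe all bounded radial weights. For a radial
function $f$, set
\[
\langle f\rangle_{\lambda}:=\frac{\int_{\HN}fh^{2}d\mu_{\lambda}}{\int_{\HN}h^{2}d\mu_{\lambda}},
\qquad m(\lambda):=\langle W\rangle_{\lambda}.
\]

\begin{theorem}\label{T3}
Let $M=M(\rho)\geq0$ be measurable with $0<\|M\|_{\infty}<\infty$, and let
$\Lambda=\sup_{\lambda>0}\langle M\rangle_{\lambda}/m(\lambda)\in(0,\infty]$.
Let $K_{P}$ be the largest $K$ for which \eqref{P} holds for all $\lambda>0$,
and $K_{S}$ the largest $K$ for which \eqref{S} holds. Then
\begin{equation}\label{twosided}
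\big(\sqrt{\|M\|_{\infty}}+\sqrt{2\Lambda}\big)^{-2}\leq K_{P}\leq K_{S}\leq\Lambda^{-1}.
\end{equation}
Each of $K_{P}$ and $K_{S}$ is positive if and only if, as $R\to\infty$,
\begin{equation}\label{crit}
\begin{cases}
\displaystyle\int_{0}^{R}M(\rho)e^{(N-1)\rho}d\rho=O(R^{N})&\text{when }N=2,3,\\[3mm]
\displaystyle\int_{R}^{R+\sqrt{R}}M(\rho)e^{2\rho}d\rho=O(R^{3/2})&\text{when }N\geq4.
\end{cases}
\end{equation}
\end{theorem}

The weight $M=1$ violates \eqref{crit}, so Question 2 of \cite{DGLL} has a
negative answer. The next result determines the constants in the second part of
Theorem \ref{B} within a factor $2$ at all scales and in all dimensions, and
gives their exact asymptotics.

\begin{theorem}\label{T4}
Let $M=1$ and $\lambda>0$. Let $K(\lambda)$ be the best constant in \eqref{P} at
the scale $\lambda$, and $S(\lambda)$ the best constant in \eqref{S} on
$\{u:\lambda(u)\leq\lambda\}$. Then both $K(\lambda)$ and $S(\lambda)$ belong to
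$[\frac12m(\lambda),m(\lambda)]$, and as $\lambda\to\infty$,
\begin{equation}\label{masym}
K(\lambda)\sim S(\lambda)\sim m(\lambda)\sim
\begin{cases}
\pi^{-1/2}\lambda\,e^{-\lambda^{2}/4},&N=2,\\
2\lambda^{2}e^{-\lambda^{2}},&N=3,\\
2(N-1)\lambda^{2}e^{-(N-2)\lambda^{2}},&N\geq4.
\end{cases}
\end{equation}
There are $u_{\lambda}\in X$ with $\|u_{\lambda}\|_{2}=d(u_{\lambda},E,1)=1$ and
$\delta(u_{\lambda})=m(\lambda)\to0$.
\end{theorem}

Thus even qualitative stability fails in the unweighted $L^{2}$ norm. The
obstruction is purely angular, as Remark \ref{angular} shows.

Our last goal concerns entropy. For a finite measure $\omega$, let
$\Ent_{\omega}(f)=\int f\log(f/\bar f)\,d\omega$, where $\bar f$ is the
$\omega$-average of $f$. Denote by $L(\lambda)$ the best constant in
\[
\Ent_{\mu_{\lambda}}(v^{2})\leq L(\lambda)\int_{\HN}|\nH v|^{2}d\mu_{\lambda},
\qquad v\in X_{\lambda}.
\]
It is finite by \cite[Theorem 1.10]{DGLL}. A version at $\lambda^{2}=2$ with the
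Euclidean constant and an additional potential term is proved in \cite{DGLL2}.
See also \cite{Hug} for exponential power measures on $\mathbb{H}^{2}$.

\begin{theorem}\label{T5}
For all $\lambda>0$ and $v\in X_{\lambda}$,
\begin{equation}\label{WLS}
\Ent_{W\mu_{\lambda}}(v^{2})\leq2\lambda^{2}\int_{\HN}|\nH v|^{2}d\mu_{\lambda},
\end{equation}
and the best constant in \eqref{WLS} is at least $\lambda^{2}$. Moreover,
$L(\lambda)\geq\lambda^{2}/m(\lambda)$ for all $\lambda>0$, and
$L(\lambda)\sim\lambda^{2}/m(\lambda)$ as $\lambda\to\infty$.
\end{theorem}

We do not know whether \eqref{WLS} holds with $\lambda^{2}$ in place of
$2\lambda^{2}$.

Several of our tools come from earlier work. The passage from Poincar\'e
inequalities to stability is that of \cite{CFLL,DGLL}. The separation of radial
and angular variables for spherically symmetric measures is used in
\cite{Bob,BJM,CGW}. Lemma \ref{Lradial} uses the test function method of Chen
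and Wang \cite{CW}, in its Cauchy-Schwarz form \cite{Chen}.

Section \ref{s2} contains the properties of $W$ and the one-dimensional
estimates. The sharp inequalities are proved in Section \ref{s3}. Section
\ref{s4} treats general weights and the unweighted case, and Section \ref{s5}
the logarithmic Sobolev inequalities.

\section{The harmonic weight and some one-dimensional estimates}\label{s2}

From now on, $n=N-1$, $s=\sinh\rho$, $\kappa=\cosh\rho$, and
\[
d\nu=s^{n}e^{-\rho^{2}/\lambda^{2}}d\rho,\qquad
\cE(v)=\frac{\lambda^{2}}{2}\int_{\HN}|\nH v|^{2}d\mu_{\lambda}.
\]
Integrals with no domain indicated are over $(0,\infty)$.

\subsection{Properties of the weight}

The indicial roots of \eqref{ode} at $0$ are $1$ and $-n$. Hence $h$ exists, is
analytic on $[0,\infty)$, and $h=\rho+O(\rho^{3})$ near $0$. The equation reads
\begin{equation}\label{ode2}
(s^{n}h')'=ns^{n-2}h,
\end{equation}
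so $h$ and $h'$ stay positive on $(0,\infty)$. The function $z:=sh'/h$ is smooth
and positive on $[0,\infty)$, with $z(0)=1$, and
\begin{equation}\label{ric}
W=\frac{\rho z}{s},\qquad sz'=n-z^{2}-(n-1)\kappa z.
\end{equation}

\begin{lemma}\label{LW}
The following hold on $(0,\infty)$.
\begin{enumerate}
\item[(a)] $z$ is nonincreasing and $1/\kappa\leq z\leq1$. Hence $W$ is
decreasing, $0<W\leq\rho/s<1$, and $h$ is log-concave and increases to a finite
limit $h_{\infty}$. Also, \eqref{Wasym} holds.
\item[(b)] $Ws^{n}$ is log-concave.
\item[(c)] $\Gamma:=\dfrac{(n+z^{2})h^{2}}{\rho sz}$ is bounded and nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiating \eqref{ric} gives
\begin{equation}\label{z2}
z''+Bz'+(n-1)z=0,\qquad B:=\frac{n\kappa+2z}{s}=\frac{(s^{n}h^{2})'}{s^{n}h^{2}}.
\end{equation}
Thus $(s^{n}h^{2}z')'=-(n-1)s^{n}h^{2}z$. Integrating from $0$, we get
$z'\leq0$, with $z\equiv1$ when $n=1$. When $n\geq2$, \eqref{ric} now gives
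$(n-1)\kappa z\geq n-z^{2}\geq n-1$. So $1/\kappa\leq z\leq1$ in all cases.

The function $h'/h=z/s$ is decreasing and integrable at infinity, which gives
the assertions on $h$. By \eqref{ode2}, as $\rho\to\infty$ we have
$s^{2}h'\sim2h_{\infty}\rho$ if $n=2$, and
$s^{n}h'\sim\frac{n}{n-2}h_{\infty}s^{n-2}$ if $n\geq3$. This is \eqref{Wasym}.

(b) By (a), $p:=-z'/z\geq0$ and $B'\leq0$. By \eqref{z2}, $p'=p^{2}-Bp+n-1$.
Differentiating once more,
\[
(s^{n}h^{2}z^{2}p')'=-s^{n}h^{2}z^{2}B'p\geq0.
\]
Since $p$ is smooth at $0$, it follows that $p'\geq0$. So $z$ is log-concave,
and so is $Ws^{n}=\rho zs^{n-1}$.

(c) Put $P=2z^{2}+(n-2)\kappa z-n$, so that $sz'=z(z-\kappa)-P$. We claim that
$P\leq0$. For $n=1$ we have $P=1-\kappa$, and for $n=2$ we have $P=2z^{2}-2$, so
the claim holds. For $n\geq3$, using $s^{2}=\kappa^{2}-1$, we compute
\begin{align*}
sP'&=\big(4z+(n-2)\kappa\big)\big(z(z-\kappa)-P\big)+(n-2)s^{2}z\\
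&=-\big(3z+(n-2)\kappa\big)P+2z\,(z^{2}+1-2\kappa z).
\end{align*}
The last term is nonpositive because $z\leq1\leq\kappa z$. Thus $P'\leq0$
wherever $P\geq0$. As $P(0)=0$, the claim follows.

Now write $\Gamma=(n+z^{2})\cdot\frac{h}{\rho}\cdot\frac{h}{sz}$. All three
factors are positive and nonincreasing, since $z'\leq0$ and
\[
\Big(\log\frac{h}{\rho}\Big)'=\frac{W-1}{\rho}\leq0,\qquad
\Big(\log\frac{h}{sz}\Big)'=\frac{z-\kappa}{s}-\frac{z'}{z}=\frac{P}{sz}\leq0.
\]
Finally, $\Gamma(0+)=N$.
\end{proof}

\begin{remark}\label{compare}
We have $W\geq\cosh^{-2N}t=(1-\tanh^{2}t)^{N}$, where $t=\rho/2$. Indeed,
$t\geq\tanh t$ gives $\rho/s\geq\cosh^{-2}t$, which settles the case $N=2$. For
$N\geq3$, use in addition $z\geq1/\kappa\geq\cosh^{-4}t$.
\end{remark}

\subsection{Estimates for each spherical mode}

Let $(Y_{j})_{j\geq0}$ be an orthonormal basis of $L^{2}(\Sn,d\theta)$, where
$Y_{j}$ is a spherical harmonic of degree $\ell_{j}$ and $Y_{0}$ is constant.
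Every $v\in C_{0}^{\infty}(\HN\setminus\{0\})$ can be written as
$v=\sum_{j}f_{j}(\rho)Y_{j}(\theta)$ with $f_{j}\in C_{0}^{\infty}(0,\infty)$, and
\begin{equation}\label{modes}
\cE(v)=\sum_{j}q_{\ell_{j}}(f_{j}),\qquad
q_{\ell}(f):=\frac{\lambda^{2}}{2}\int\Big(f'^{2}+\frac{\ell(\ell+n-1)}{s^{2}}f^{2}\Big)d\nu.
\end{equation}

We need the Brascamp-Lieb and Bakry-\'Emery inequalities on the half-line; see
\cite{BGL14,BL00}.

\begin{lemma}\label{LBE}
Let $d\omega=\phi(\rho)e^{-\rho^{2}/\lambda^{2}}d\rho$, where $\phi$ is positive
and log-concave on $(0,\infty)$. For every bounded Lipschitz function $g$,
\[
\inf_{c\in\R}\int|g-c|^{2}d\omega\leq\frac{\lambda^{2}}{2}\int g'^{2}d\omega,
\qquad\Ent_{\omega}(g^{2})\leq\lambda^{2}\int g'^{2}d\omega.
\]
\end{lemma}

Since $s$ is log-concave, Lemma \ref{LW} shows that this applies to $\nu$,
$h^{2}\nu$ and $W\nu$.

We also use the usual ground state identity, a radial case of
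\cite[Theorem 1.1]{DGLL}. For $y\in C^{1}(0,\infty)$ and
$f\in C_{0}^{\infty}(0,\infty)$, expanding the square and integrating
$y(f^{2})'$ by parts gives
\begin{equation}\label{gs}
\int f'^{2}d\nu=\int(f'-yf)^{2}d\nu
+\int\Big(\frac{2\rho}{\lambda^{2}}y-y'-y^{2}-\frac{n\kappa}{s}y\Big)f^{2}d\nu.
\end{equation}

\begin{lemma}\label{Lmodes}
Let $\ell\geq1$. If $f\in C_{0}^{\infty}(0,\infty)$ or $f=h^{\ell}$, then
\begin{equation}\label{qid}
q_{\ell}(f)=\ell\int f^{2}Wd\nu+\frac{\lambda^{2}}{2}\int
\Big[\Big(f'-\ell\frac{h'}{h}f\Big)^{2}+\ell(\ell-1)\frac{1-z^{2}}{s^{2}}f^{2}\Big]d\nu.
\end{equation}
Consequently, for $f\in C_{0}^{\infty}(0,\infty)$,
\begin{equation}\label{qlow}
q_{\ell}(f)\geq\ell\int f^{2}Wd\nu,\qquad
q_{\ell}(f)\geq\int f^{2}Wd\nu+\inf_{b\in\R}\int|f-bh|^{2}d\nu.
\end{equation}
\end{lemma}

\begin{proof}
Take $y=\ell h'/h=\ell z/s$ in \eqref{gs}. Then $\rho y=\ell W$, and \eqref{ode}
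gives
\[
y'+y^{2}+\frac{n\kappa}{s}y=\frac{\ell n+\ell(\ell-1)z^{2}}{s^{2}}.
\]
This proves \eqref{qid}. The computation is also valid for $f=h^{\ell}$, because
the boundary term $yf^{2}s^{n}e^{-\rho^{2}/\lambda^{2}}$ vanishes at $0$ and at
$\infty$.

The first inequality in \eqref{qlow} follows from $z\leq1$. For the second, write
\[
q_{\ell}(f)\geq q_{1}(f)=\int f^{2}Wd\nu+\frac{\lambda^{2}}{2}\int|(f/h)'|^{2}h^{2}d\nu
\]
and apply Lemma \ref{LBE} with $g=f/h$ and $\omega=h^{2}\nu$.
\end{proof}

For the radial mode, Lemma \ref{LBE} gives the constant $1$. The second
remainder in \eqref{mainP} requires the constant $2$.

\begin{lemma}\label{Lradial}
For $f\in C_{0}^{\infty}(0,\infty)$, we have
$q_{0}(f)\geq2\inf_{c\in\R}\int|f-c|^{2}Wd\nu$.
\end{lemma}

\begin{proof}
Let $w=s^{n}e^{-\rho^{2}/\lambda^{2}}$, $\varphi=h^{2}$ and
$\psi=2h^{2}-\lambda^{2}\Gamma$. By Lemma \ref{LW}, $\psi$ is bounded and
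$\psi'\geq2\varphi'>0$. We have $\rho\varphi'=2Wh^{2}$ and, by \eqref{ode},
\[
\varphi''+\frac{n\kappa}{s}\varphi'=\frac{2(n+z^{2})h^{2}}{s^{2}}=2W\Gamma.
\]
Therefore $-\frac{\lambda^{2}}{2}(w\varphi')'=\psi Ww$. Since $w\varphi'$
vanishes at $0$ and at $\infty$,
\begin{equation}\label{tail}
\int_{r}^{\infty}\psi Wd\nu=-\int_{0}^{r}\psi Wd\nu=\frac{\lambda^{2}}{2}w(r)\varphi'(r),
\qquad r>0.
\end{equation}
In particular, $\int\psi Wd\nu=0$, so $\psi$ has exactly one zero $r_{0}>0$. By
the Cauchy-Schwarz inequality,
\[
|f(\rho)-f(r_{0})|^{2}\leq\psi(\rho)\int_{r_{0}}^{\rho}\frac{f'(r)^{2}}{\psi'(r)}\,dr,
\]
where both factors on the right are nonpositive if $\rho<r_{0}$. We integrate
against $Wd\nu$, and use Fubini's theorem and \eqref{tail} on each side of
$r_{0}$. This gives
\[
\int|f-f(r_{0})|^{2}Wd\nu\leq\frac{\lambda^{2}}{2}\int f'^{2}\,\frac{\varphi'}{\psi'}\,d\nu
\leq\frac12q_{0}(f).\qedhere
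\]
\end{proof}

\section{The sharp Poincar\'e inequality and sharp stability-Proofs of
Theorems \ref{T1} and \ref{T2}}\label{s3}

\begin{proof}[Proof of Theorem \ref{T1}]
Both sides of \eqref{mainP} are continuous on $X_{\lambda}$, so we may take
$v=\sum f_{j}Y_{j}\in C_{0}^{\infty}(\HN\setminus\{0\})$. The functions
$\xi\cdot H$ are exactly the linear combinations of the $hY_{j}$ with
$\ell_{j}=1$. By orthogonality, the right-hand side of \eqref{mainP} equals
\begin{multline*}
2\inf_{c}\int|f_{0}-c|^{2}Wd\nu
+\sum_{\ell_{j}=1}\Big(\int f_{j}^{2}Wd\nu+\inf_{b}\int|f_{j}-bh|^{2}Wd\nu\Big)\\
+2\sum_{\ell_{j}\geq2}\int f_{j}^{2}Wd\nu.
\end{multline*}
By Lemma \ref{Lradial}, \eqref{qlow} and $W\leq1$, this is at most
$\sum_{j}q_{\ell_{j}}(f_{j})=\cE(v)$.

Suppose that equality holds in \eqref{P} with $M=W$ and $K=1$. Then the last
term of \eqref{mainP} vanishes. It is the squared distance to a
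finite-dimensional subspace, so $v=c+\xi\cdot H$. Conversely, \eqref{qid} with
$\ell=1$ and $f=h$ gives
\begin{equation}\label{eqH}
\cE(c+\xi\cdot H)=\int_{\HN}|\xi\cdot H|^{2}Wd\mu_{\lambda}.
\end{equation}
Since $\xi\cdot H$ has mean zero on every sphere centered at the origin, this is
the required equality.
\end{proof}

We next recall the Heisenberg identity of \cite[Theorem 1.3]{DGLL}. For
$u\in X$ and any $\lambda>0$, we have
$ue^{\rho^{2}/(2\lambda^{2})}\in X_{\lambda}$ and
\begin{align*}
\cE\big(ue^{\frac{\rho^{2}}{2\lambda^{2}}}\big)
&=\frac12\int_{\HN}\Big|\lambda\nH u+\frac{u\rho}{\lambda}\nH\rho\Big|^{2}\dV\\
&=\frac12\int_{\HN}\Big(\lambda^{2}|\nH u|^{2}+\frac{\rho^{2}u^{2}}{\lambda^{2}}
-(1+n\rho\coth\rho)u^{2}\Big)\dV.
\end{align*}
The second line follows from $\operatorname{div}(\rho\nH\rho)=1+n\rho\coth\rho$
and density. Hence, for $u\neq0$,
\begin{equation}\label{HUP}
\delta(u)=\min_{\lambda>0}\cE\big(ue^{\frac{\rho^{2}}{2\lambda^{2}}}\big),
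\quad\text{and the only minimizer is }\lambda=\lambda(u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u\neq0$, $\lambda=\lambda(u)$ and $v=ue^{\rho^{2}/(2\lambda^{2})}$. Then
$\delta(u)=\cE(v)$, and the two terms on the right of \eqref{mainP} are at least
$d^{2}(u,E,W)$ and $d^{2}(u,F,W)$, respectively. This proves \eqref{mainS}.

(i) If $\delta(u)=d^{2}(u,E,W)$, the last term of \eqref{mainP} vanishes for
this $v$, so $u\in F$. Conversely, let
$u=(c+\xi\cdot H)e^{-\rho^{2}/(2\lambda^{2})}\neq0$, with any $\lambda>0$. By
\eqref{HUP}, \eqref{eqH}, the orthogonality of $\xi\cdot H$ to radial functions,
and \eqref{mainS},
\[
\delta(u)\leq\cE(c+\xi\cdot H)=\int_{\HN}|\xi\cdot H|^{2}Wd\mu_{\lambda}
=d^{2}(u,E,W)\leq\delta(u).
\]
So equality holds throughout, and $\lambda(u)=\lambda$.

In particular, let $u_{\lambda}$ be the function
$H_{1}e^{-\rho^{2}/(2\lambda^{2})}$, normalized in $L^{2}(\HN)$. For every
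bounded radial weight $M$,
\begin{equation}\label{test}
\lambda(u_{\lambda})=\lambda,\qquad\delta(u_{\lambda})=m(\lambda),\qquad
d^{2}(u_{\lambda},E,M)=\langle M\rangle_{\lambda}.
\end{equation}

(ii) Take $u=u_{1}$. By assumption, there are $g_{k}\in E$ with
\[
\lim_{k\to\infty}\int_{\HN}|u-g_{k}|^{2}M\dV\leq\delta(u)=\int_{\HN}u^{2}W\dV.
\]
The integrals on the left are at least $\int_{\HN}(u^{2}+g_{k}^{2})W\dV$. Hence
$g_{k}\to0$ in $L^{2}(WdV_{\mathbb{H}})$, and almost everywhere along a
subsequence. Fatou's lemma gives $\int_{\HN}u^{2}(M-W)\dV\leq0$. Since $u\neq0$
almost everywhere, $M=W$ almost everywhere.

(iii) Let $u=h^{2}Y_{j}e^{-\rho^{2}/(2\lambda^{2})}$ with $\ell_{j}=2$. By
orthogonality,
\[
d^{2}(u,E,W)=d^{2}(u,F,W)=\int h^{4}Wd\nu.
\]
From $z\geq1/\kappa$ we get
$(1-z^{2})/s^{2}\leq\kappa^{-2}\leq\rho/(s\kappa)\leq W$. So \eqref{HUP} and
\eqref{qid} give
\[
\delta(u)\leq q_{2}(h^{2})\leq(2+\lambda^{2})\int h^{4}Wd\nu.
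\]
Letting $\lambda\to0$ completes the proof.
\end{proof}

\section{Admissible weights and the unweighted inequalities-Proofs of
Theorems \ref{T3} and \ref{T4}}\label{s4}

For $t>0$, define
\[
m_{t}(\lambda):=\Big\langle\frac{W}{1+tW}\Big\rangle_{\lambda}.
\]
Since $W\leq1$, we have $\frac12m\leq m_{1}\leq m\leq1$. Both $m$ and $m_{1}$
are nonincreasing in $\lambda$. Indeed, for a bounded nonincreasing function
$f$, Chebyshev's correlation inequality gives
\[
\frac{d}{d\lambda}\langle f\rangle_{\lambda}
=\frac{2}{\lambda^{3}}\big(\langle f\rho^{2}\rangle_{\lambda}
-\langle f\rangle_{\lambda}\langle\rho^{2}\rangle_{\lambda}\big)\leq0.
\]

The following lemma removes the weight from \eqref{qlow}.

\begin{lemma}\label{LCS}
For $t>0$ and $f\in C_{0}^{\infty}(0,\infty)$,
\[
t\,m_{t}(\lambda)\int f^{2}d\nu\leq t\int f^{2}Wd\nu+\inf_{b\in\R}\int|f-bh|^{2}d\nu.
\]
In particular, $q_{\ell}(f)\geq m_{1}(\lambda)\int f^{2}d\nu$ for all $\ell\geq1$.
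\end{lemma}

\begin{proof}
Let $g=f/h$ and $k=t\,m_{t}(\lambda)$, so that
$\langle(1+tW)^{-1}\rangle_{\lambda}=1-k$. By the Cauchy-Schwarz inequality,
\[
\langle g\rangle_{\lambda}^{2}\leq(1-k)\langle(1+tW)g^{2}\rangle_{\lambda}
\leq(1-k)\langle g^{2}\rangle_{\lambda}+t\langle Wg^{2}\rangle_{\lambda}.
\]
Thus $k\langle g^{2}\rangle_{\lambda}\leq t\langle Wg^{2}\rangle_{\lambda}
+\inf_{b}\langle|g-b|^{2}\rangle_{\lambda}$, and we multiply by $\int h^{2}d\nu$.
The last assertion follows from the case $t=1$ and \eqref{qlow}.
\end{proof}

\begin{lemma}\label{Lasym}
As $\lambda\to\infty$,
\begin{equation}\label{num}
h_{\infty}^{-2}\int Wh^{2}d\nu\sim
\begin{cases}
\lambda^{2}/2,&N=2,\\
\sqrt{\pi}\,\lambda^{3}/2,&N=3,\\
n2^{1-n}\sqrt{\pi}\,\lambda^{3}e^{(n-2)^{2}\lambda^{2}/4},&N\geq4.
\end{cases}
\end{equation}
Moreover, $m(\lambda)$ has the asymptotics stated in \eqref{masym}, and
$m_{\lambda^{3}}(\lambda)\sim m_{1}(\lambda)\sim m(\lambda)$.
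\end{lemma}

\begin{proof}
As $\rho\to\infty$, we have $h_{\infty}^{-2}h^{2}s^{n}\sim2^{-n}e^{n\rho}$. In
the three cases of \eqref{num}, $h_{\infty}^{-2}Wh^{2}s^{n}$ is equivalent to
$\rho$, $2\rho^{2}$ and $\frac{n}{n-2}2^{2-n}\rho e^{(n-2)\rho}$, respectively.
The integrals of these functions against $e^{-\rho^{2}/\lambda^{2}}d\rho$ tend
to infinity with $\lambda$, while a fixed bounded interval contributes $O(1)$.
We may therefore replace each integrand by its equivalent. For $a>0$ and
$k\in\{0,1\}$, completing the square gives
\[
\int\rho^{k}e^{a\rho-\rho^{2}/\lambda^{2}}d\rho\sim
\sqrt{\pi}\,\lambda\Big(\frac{a\lambda^{2}}{2}\Big)^{k}e^{a^{2}\lambda^{2}/4}.
\]
Together with the first two Gaussian moments on $(0,\infty)$, this yields
\eqref{num} and
\[
h_{\infty}^{-2}\int h^{2}d\nu\sim2^{-n}\sqrt{\pi}\,\lambda e^{n^{2}\lambda^{2}/4}.
\]
The quotient of the two gives the asymptotics of $m$.

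The interval $(0,\sqrt{\lambda})$ contributes $O(\lambda^{N/2})$ to
$\int Wh^{2}d\nu$ if $N\leq3$, and $O(e^{n\sqrt{\lambda}})$ if $N\geq4$. By
\eqref{num}, this is negligible. For $\rho\geq\sqrt{\lambda}$ we have
$\lambda^{3}W\leq\lambda^{7/2}/\sinh\sqrt{\lambda}\to0$. Hence
$m_{\lambda^{3}}(\lambda)\geq(1-o(1))m(\lambda)$. Finally,
$m_{\lambda^{3}}(\lambda)\leq m_{1}(\lambda)\leq m(\lambda)$ for $\lambda\geq1$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{HUP}, $K_{P}\leq K_{S}$. By \eqref{test}, $K_{S}\leq\Lambda^{-1}$.

For the lower bound, assume $\Lambda<\infty$. Let $\ell\geq1$ and
$f\in C_{0}^{\infty}(0,\infty)$, and let $bh$ be the orthogonal projection of
$f$ onto $\R h$ in $L^{2}(\nu)$. By \eqref{qlow},
$\int|f-bh|^{2}Md\nu\leq\|M\|_{\infty}q_{\ell}(f)$. By Lemma \ref{LCS},
\[
\int|bh|^{2}Md\nu=\langle M\rangle_{\lambda}\int|bh|^{2}d\nu
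\leq\Lambda m(\lambda)\int f^{2}d\nu\leq2\Lambda\,q_{\ell}(f).
\]
The triangle inequality gives
$\int f^{2}Md\nu\leq(\sqrt{\|M\|_{\infty}}+\sqrt{2\Lambda})^{2}q_{\ell}(f)$. For
$\ell=0$, Lemma \ref{LBE} gives
$\inf_{c}\int|f-c|^{2}Md\nu\leq\|M\|_{\infty}q_{0}(f)$. Summing over the modes
in \eqref{modes} and using density, we obtain \eqref{twosided}.

It remains to show that $\Lambda<\infty$ is equivalent to \eqref{crit}. Since
$m$ is positive and nonincreasing, $\langle M\rangle_{\lambda}/m(\lambda)$ is
bounded on every interval $(0,\lambda_{0}]$. Also, $h^{2}s^{n}$ is comparable to
$e^{n\rho}$ on $[1,\infty)$. So $\Lambda<\infty$ if and only if
\begin{equation}\label{J}
\int Me^{n\rho-\rho^{2}/\lambda^{2}}d\rho=O\Big(\int Wh^{2}d\nu\Big)
\quad\text{as }\lambda\to\infty.
\end{equation}

\textbf{Case 1: $N=2,3$.} By \eqref{num}, the bound in \eqref{J} is
$O(\lambda^{N})$. Restricting the integral on the left to $(0,\lambda)$ shows
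that \eqref{J} implies \eqref{crit}. Conversely, under \eqref{crit}, the
interval $((k-1)\lambda,k\lambda)$ contributes at most
$Ce^{-(k-1)^{2}}(k\lambda)^{N}$ for $k,\lambda\geq1$. Summing over $k$ gives
\eqref{J}.

\textbf{Case 2: $N\geq4$.} Put $R=(n-2)\lambda^{2}/2$. By \eqref{num} and
completion of the square, \eqref{J} is equivalent to
\begin{equation}\label{J2}
\int Me^{2\rho}e^{-\frac{(n-2)(\rho-R)^{2}}{2R}}d\rho=O(R^{3/2}).
\end{equation}
Restricting the integral to $(R,R+\sqrt{R})$ gives \eqref{crit}. Conversely,
assume \eqref{crit}. For $1\leq a<b$, covering $[a,b]$ by consecutive intervals
$[r,r+\sqrt{r}]$ with $a\leq r<b$ gives
\[
\int_{a}^{b}Me^{2\rho}d\rho\leq Cb\,(b-a+\sqrt{b}).
\]
Hence, for $k,R\geq1$, the integral of $Me^{2\rho}$ over
$\{\rho>0:|\rho-R|\leq k\sqrt{R}\}$ is at most $C'k^{2}R^{3/2}$. The left-hand
side of \eqref{J2} is therefore at most
\[
C'R^{3/2}\sum_{k\geq1}k^{2}e^{-(n-2)(k-1)^{2}/2}=O(R^{3/2}).\qedhere
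\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Apply Lemma \ref{LCS} to the modes with $\ell\geq1$, and Lemma \ref{LBE} to the
radial mode. Since $m_{1}\leq1$, we get $K(\lambda)\geq m_{1}(\lambda)$. By
\eqref{HUP} and the monotonicity of $m_{1}$,
\[
S(\lambda)\geq\inf_{0<\lambda'\leq\lambda}K(\lambda')\geq m_{1}(\lambda).
\]
On the other hand, \eqref{eqH} gives $K(\lambda)\leq m(\lambda)$, and
\eqref{test} gives $S(\lambda)\leq m(\lambda)$. The theorem now follows from
$m_{1}\geq\frac12m$, Lemma \ref{Lasym} and \eqref{test}.
\end{proof}

\begin{remark}\label{angular}
Let $\widetilde{E}=\{g(\theta)e^{-\alpha\rho^{2}}:g\in L^{2}(\Sn),\ \alpha>0\}$.
Applying Lemma \ref{LBE} with $\omega=\nu$ along each ray, and then \eqref{HUP},
we get $\delta(u)\geq d^{2}(u,\widetilde{E},1)$ for all $u\in X$. In particular,
$\delta(u)\geq d^{2}(u,E,1)$ for radial $u$. Families of this kind are used in
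\cite{WW} for Euclidean inequalities with radial derivatives.
\end{remark}

\section{Scale-dependent log-Sobolev inequalities-Proof of Theorem
\ref{T5}}\label{s5}

We use Beckner's logarithmic Sobolev inequality on the sphere.

\begin{lemma}[\cite{Bec}]\label{LBec}
Let $a_{0}=0$ and $a_{\ell}=\sum_{i=0}^{\ell-1}\frac{n}{n+2i}$ for $\ell\geq1$.
For every smooth function $g=\sum_{j}g_{j}Y_{j}$ on $\Sn$,
\[
\Ent_{d\theta}(g^{2})\leq2\sum_{j}a_{\ell_{j}}g_{j}^{2}.
\]
\end{lemma}

Since $\frac{1}{i+1/2}\leq\log\frac{i+1}{i}$ for $i\geq1$, we have
\begin{equation}\label{al}
a_{\ell}\leq\min\Big\{\ell,\ 1+\frac{n}{2}\log\ell\Big\},\qquad\ell\geq1.
\end{equation}

\begin{lemma}\label{Lhigh}
Let $\lambda\geq1$ and
$D(\lambda)=\max\{N,\ (1+N^{2}/\lambda)/m_{\lambda^{3}}(\lambda)\}$. For all
$\ell\geq1$ and $f\in C_{0}^{\infty}(0,\infty)$,
\[
a_{\ell}\int f^{2}d\nu\leq D(\lambda)\,q_{\ell}(f).
\]
\end{lemma}

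\begin{proof}
\textbf{Case 1: $\log\ell\leq2+N\lambda^{2}$.} By \eqref{al},
$a_{\ell}\leq\min\{\ell,N^{2}\lambda^{2}\}$. Lemma \ref{LCS} with
$t=\lambda^{3}$ and the two inequalities in \eqref{qlow} give
\[
a_{\ell}\,m_{\lambda^{3}}(\lambda)\int f^{2}d\nu
\leq\Big(\frac{a_{\ell}}{\ell}+\frac{a_{\ell}}{\lambda^{3}}\Big)q_{\ell}(f)
\leq\Big(1+\frac{N^{2}}{\lambda}\Big)q_{\ell}(f).
\]

\textbf{Case 2: $\log\ell>2+N\lambda^{2}$.} Take $y=\tanh\rho$ in \eqref{gs}.
Then $y'+y^{2}+\frac{n\kappa}{s}y=N$, so
\[
q_{\ell}(f)\geq\int\Big(\rho\tanh\rho+\frac{\lambda^{2}\ell^{2}}{2s^{2}}
-\frac{N\lambda^{2}}{2}\Big)f^{2}d\nu.
\]
We have $\rho\tanh\rho\geq\rho-1$ and
$\frac{\lambda^{2}\ell^{2}}{2s^{2}}\geq2e^{2(\log\ell-\rho)}\geq\log\ell-\rho$.
Thus the expression in parentheses is at least
$\log\ell-1-N\lambda^{2}/2\geq\frac12\log\ell$. By \eqref{al},
$a_{\ell}\leq\frac{N}{2}\log\ell$, and so
$a_{\ell}\int f^{2}d\nu\leq Nq_{\ell}(f)$.
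\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By density and Fatou's lemma, it suffices to prove the upper bounds for
$v=\sum f_{j}Y_{j}\in C_{0}^{\infty}(\HN\setminus\{0\})$. Let $\omega$ be $\nu$
or $W\nu$, and let $G(\rho)=\|v(\rho,\cdot)\|_{L^{2}(d\theta)}$. Then $G$ is
Lipschitz with compact support, and
$G'^{2}\leq\int_{\Sn}|\partial_{\rho}v|^{2}d\theta$ almost everywhere. By the
definition of entropy, Lemmas \ref{LBec} and \ref{LBE}, and $\omega\leq\nu$,
\begin{equation}\label{chain}
\begin{split}
\Ent_{\omega\otimes d\theta}(v^{2})
&=\int\Ent_{d\theta}\big(v^{2}(\rho,\cdot)\big)d\omega+\Ent_{\omega}(G^{2})\\
&\leq2\sum_{j}a_{\ell_{j}}\int f_{j}^{2}d\omega+2\cE(v).
\end{split}
\end{equation}

For $\omega=W\nu$, \eqref{al} and \eqref{qlow} bound the right-hand side of
\eqref{chain} by $4\cE(v)$. This is \eqref{WLS}. For $\omega=\nu$ and
$\lambda\geq1$, Lemma \ref{Lhigh} bounds it by $2(D(\lambda)+1)\cE(v)$. By Lemma
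\ref{Lasym}, as $\lambda\to\infty$,
\[
L(\lambda)\leq\lambda^{2}(D(\lambda)+1)=(1+o(1))\frac{\lambda^{2}}{m(\lambda)}.
\]

For the lower bounds, take $v=1+\varepsilon H_{1}$. The function $H_{1}$ is
bounded and has mean zero for both $\eta=W\mu_{\lambda}$ and
$\eta=\mu_{\lambda}$. Hence, as $\varepsilon\to0$,
\[
\Ent_{\eta}(v^{2})=2\varepsilon^{2}\int_{\HN}H_{1}^{2}d\eta+O(\varepsilon^{3}).
\]
By \eqref{eqH},
\[
\lambda^{2}\int_{\HN}|\nH v|^{2}d\mu_{\lambda}
=2\varepsilon^{2}\int_{\HN}H_{1}^{2}Wd\mu_{\lambda}
=2\varepsilon^{2}m(\lambda)\int_{\HN}H_{1}^{2}d\mu_{\lambda}.
\]
Letting $\varepsilon\to0$ shows that the best constant in \eqref{WLS} is at
least $\lambda^{2}$, and that $L(\lambda)\geq\lambda^{2}/m(\lambda)$.
\end{proof}

\end{document}
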